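\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Heis}{\mathbb{H}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\SB}{\mathbf{S}^3}
\newcommand{\dimh}{\dim_{\mathrm{H}}}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}

\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Projections of Poisson cut-outs: a short proof]{A short proof of the projection theorem for Poisson cut-outs in the visual $3$-sphere}
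\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dufloux and Suomala showed that a Poisson cut-out set of dimension $\beta$ in the visual $3$-sphere has no exceptional radial projections along chains. All of them have dimension $\min\{2,\beta\}$, and when $\beta>2$ they have non-empty interior and the projections of the natural measure are absolutely continuous. We give a short, self-contained proof. In place of H\"older estimates for the intersections of balls with chains, we slightly shrink or enlarge the removed balls and use the triangle inequality. One estimate then covers all values of $\beta$, and it also yields the corresponding results in the Heisenberg group.
\end{abstract}

\maketitle

\section{Introduction}

In this paper, we give a new proof of the Marstrand-type theorems of Dufloux and Suomala \cite{DS} for Poisson cut-out sets. Such a set is what remains of a metric space after a Poissonian family of balls of all sizes has been removed. The spaces concerned are the first Heisenberg group $\Heis$ with the Kor\'anyi metric, and the unit sphere $\SB\subset\C^2$ with the visual metric. Both have Hausdorff dimension $4$. We begin with informal statements, lettered as in \cite{DS}.

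\begin{theoremA}
Let $E\subset\Heis$ be a Poisson cut-out set of dimension $\beta\in(0,4)$. With positive probability, the vertical projection of $E$ has dimension $\min\{2,\beta\}$, it has non-empty interior if $\beta>2$, and the Euclidean Hausdorff dimension of $E$ is $\min\{\beta,1+\beta/2\}$.
\end{theoremA}

In $\SB$, the part of the vertical lines is played by the \emph{chains}, the circles in which complex lines meet the sphere. The \emph{radial projection at $x\in\SB$} sends $y\neq x$ to the chain through $x$ and $y$. The main theorem concerns all these projections at once.

\begin{theoremB}
Let $E\subset\SB$ be a Poisson cut-out set of dimension $\beta\in(0,4)$. With positive probability, all the radial projections of $E$ have dimension $\min\{2,\beta\}$, and all of them have non-empty interior if $\beta>2$.
\end{theoremB}

The precise versions, which include the projections of the natural measure, are Theorems \ref{th.heis} and \ref{th.main}.

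Results of this kind go back to Falconer and Grimmett \cite{FG}, who treated the coordinate projections of fractal percolation by induction on scales. Rams and Simon \cite{RS} found intervals in all projections, and Peres and Rams \cite{PR} proved that all projections of the natural measure are absolutely continuous. Shmerkin and Suomala \cite{SS} developed the latter approach into a general theory of spatially independent martingales. See \cite{Falconer} for a survey, and \cite{Dufloux} for projections of deterministic sets along chains.

The proof in \cite{DS}, which is the only earlier one we know, rests on the H\"older continuity theorem of \cite{SS}. To apply that theorem, one has to show that the measure of a union of balls along a chain is a H\"older function of the chain. This takes a study of the action of $\mathbf{SU}(1,2)$ on chains and of the intersections of chains with thin annuli. The case $\beta\le2$ needs a further large deviation argument for tubes, and a comparison of tubes belonging to different projections.

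We use none of these steps. If two chains are uniformly $h$-close, then a surviving point of one gives a surviving point of the other, provided that the removed balls are shrunk by $h$. At scale $2^{-n}$ we therefore change all the radii by $\pm4^{-n}$. This margin lets a net of exponentially many chains control all the others, and its effect on expectations is summable in $n$. Shrinking the balls gives an upper bound, hence absolute continuity. Enlarging them gives a lower bound, hence interior points. The case $\beta\le 2$ follows from the same upper bound, once the chains are averaged against a Riesz kernel.

The induction on scales, with concentration and a union bound over a net at each step, is that of \cite{FG,PR,SS}. The closest precedent for the margin is the ``robustness'' argument of \cite[Section 4]{RS}, where only the central parts of the retained squares are counted. Inner approximations of the removed shapes also occur in \cite{SS}, and two-sided approximation is familiar from bracketing in the theory of empirical processes. What we add is that a margin of summable cost, used with both signs, can replace the H\"older estimate altogether.

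Section \ref{s.cut} defines the cut-outs and their perturbations. Section \ref{s.one} contains the main estimate, Theorem \ref{th.key}. Theorem B is proved in Section \ref{s.sphere}. Theorem A, which is not needed for it, is obtained in Section \ref{s.heis}.

Balls $B(y,r)$ are open, and empty if $r\le0$. Open discs in $\C$ are written $D(u,r)$. We write $\LL$ for Lebesgue measure, $\mathrm{H}^\tau$ for Hausdorff measure, and $\dim\nu=\inf\{\dimh F:\nu(F)>0\}$ for the dimension of a measure. The constants implicit in $\lesssim$ and $\asymp$ are deterministic, and they do not depend on scales, margins, points or the parameters $t,x,u$. The letter $M$ stands for a finite random constant.

\section{Poisson cut-out sets and their dimension}\label{s.cut}

Let $(\ZZ,d)$ be a metric space whose closed bounded sets are compact. Suppose that it carries a Radon measure $\HH$ such that
\begin{equation}\label{eq.unif}
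\HH(B(y,r))=f(r)\ \text{ for all }y\in\ZZ,\qquad\lim_{r\downarrow0}\frac{f(r)}{r^4}=1 .
\end{equation}
Fix $0<\gamma<4$ and put $\beta=4-\gamma$. Let $\{(y_i,r_i)\}$ be a Poisson point process on $\ZZ\times(0,1]$ with intensity $\gamma\,\HH\otimes r^{-5}\mathrm{d}r$. Let $\BB_n$ be the $\sigma$-algebra generated by its points with $r_i\ge2^{-n}$. For $\e\in\R$, define the closed sets
\[
E_n^\e=\ZZ\setminus\bigcup_{r_i\ge2^{-n}}B(y_i,r_i+\e),\qquad E_n=E_n^0,\qquad E=\bigcap_nE_n .
\]
The set $E$ is the \emph{Poisson cut-out set}. For every $y\in\ZZ$,
\begin{equation}\label{eq.surv}
\PP(y\in E_n^\e)=\exp\Big(-\gamma\int_{2^{-n}}^1\frac{f(r+\e)}{r^5}\dd r\Big).
\end{equation}
Put
\[
a_n=\frac1{\PP(y\in E_n)},\qquad\mu_n^\e=a_n\mathbf 1_{E_n^\e},\qquad\mu_n=\mu_n^0 .
\]
By \eqref{eq.unif}, $a_{n+1}/a_n\to2^\gamma$. By the triangle inequality,
\begin{equation}\label{eq.mono}
\mu_n^\e(y)\le\mu_n^{\e'}(z)\qquad\text{whenever }\e'\le\e-d(y,z).
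\end{equation}

If $\varphi\ge0$ is continuous and compactly supported, then $\int\varphi\mu_n\dd\HH$ is a non-negative martingale. So, almost surely, the measures $\mu_n\HH$ converge vaguely to a measure $\mu$ supported on $E$, the \emph{cut-out measure}. In particular,
\begin{equation}\label{eq.open}
\mu(O)\le\liminf_{n\to\infty}\int_O\mu_n\dd\HH\qquad\text{for all open }O\subset\ZZ .
\end{equation}
(In \cite{DS} the densities $\mu_n$ are defined with closed balls. This does not affect \eqref{eq.surv}, so almost surely it changes them only on an $\HH$-null set.)

The following lemma measures the cost of changing the radii.

\begin{lemma}\label{l.cost}
Let $m_n(\e)=\EE\,\mu_n^\e(y)$. If $|\e|\le2^{-n}$, then $|\log m_n(\e)|\lesssim2^n|\e|$.
\end{lemma}

\begin{proof}
Let $\ell=2^{-j}$ with $1\le j\le n$. Since $f$ is non-negative and non-decreasing, and $|\e|\le\ell$,
\[
\int_\ell^{2\ell}\frac{|f(r+\e)-f(r)|}{r^5}\dd r\le\frac{|\e|f(3\ell)}{\ell^5}\lesssim2^j|\e| .
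\]
Sum over $j$ and use \eqref{eq.surv}.
\end{proof}

From now on, $\e_n=4^{-n}$.

\begin{prop}\label{p.basic}
Almost surely,
\begin{enumerate}
\item $\dimh E\le\beta$;
\item $\int_K(\mu_n-\mu_n^{2\e_n})\dd\HH\to0$ for every bounded Borel set $K$.
\end{enumerate}
\end{prop}

\begin{proof}
It suffices to consider a fixed ball $K$. By \eqref{eq.unif}, we can cover it by $\lesssim2^{4n}$ balls $B(y,2^{-n})$. If such a ball meets $E$, then $y\in E_n^{\e}$ with $\e=-2^{-n}$. By Lemma \ref{l.cost}, this has probability $\lesssim1/a_n$. So the number $N_n$ of these balls that meet $E$ satisfies $\EE\sum_n2^{-\tau n}N_n<\infty$ for each $\tau>\beta$, and (1) follows.

The integral in (2) is non-negative. Its mean is $(1-m_n(2\e_n))\HH(K)\lesssim2^{-n}$, which is summable.
\end{proof}

\section{One-sided estimates in metric spaces}\label{s.one}

In this section, we bound the mass of $\mu_n$ along all the members of a family of measures simultaneously. Let $\Gamma\subset\R^k$ be bounded and let $(\Theta,\lambda)$ be a finite measure space. For each $t\in\Gamma$, let $c_t\colon\Theta\to\ZZ$ be measurable, and let $\eta_t$ be the image of $\lambda$ under $c_t$. We assume that there are $A<\infty$ and $\kappa>\gamma$ such that
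\begin{enumerate}
\item[(H1)] $d(c_t(\theta),c_{t'}(\theta))\le A|t-t'|^{1/2}$ for all $t,t'\in\Gamma$ and $\theta\in\Theta$;
\item[(H2)] $\eta_t(B(y,r))\le Ar^\kappa$ for all $t\in\Gamma$, $y\in\ZZ$ and $r>0$.
\end{enumerate}
Write
\[
X_n^\e(t)=\int\mu_n^\e\dd\eta_t=\int\mu_n^\e(c_t(\theta))\dd\lambda(\theta).
\]

\begin{theorem}\label{th.key}
Almost surely, the following statements hold.
\begin{enumerate}
\item $\sup\{X_n^0(t):n\in\N,\ t\in\Gamma\}<\infty$.
\item For each $b>0$ there is $N$ with this property: if $n\ge N$ and $X_n^{2\e_n}(t_0)\ge b$, then $\inf_{j\ge n}X_j^0(t)\ge b/2$ for all $t$ in a neighbourhood of $t_0$ in $\Gamma$.
\end{enumerate}
\end{theorem}

We need a moment bound for a single measure and a single step. It is proved by the usual counting argument for random fields with finite range of dependence.

\begin{lemma}\label{l.moment}
Let $\eta$ be a finite measure with $\eta(B(y,r))\le Ar^\kappa$ for all $y$ and $r>0$. Let $|\e|\le2^{-n-1}$, and put $Y_j=\int\mu_j^\e\dd\eta$ and $\omega=m_{n+1}(\e)/m_n(\e)$. Then, for every integer $p\ge1$,
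\[
\EE\big((Y_{n+1}-\omega Y_n)^{2p}\,\big|\,\BB_n\big)\lesssim_{p,A,\kappa}\big(a_n2^{-\kappa n}Y_n\big)^p .
\]
\end{lemma}

\begin{proof}
Let $F$ be the complement of the union of the balls $B(y_i,r_i+\e)$ with $2^{-n-1}\le r_i<2^{-n}$. Then $F$ is independent of $\BB_n$, and $E_{n+1}^\e=E_n^\e\cap F$. With $\nu=\mu_n^\e\eta$ and $\xi(z)=\mathbf 1_F(z)-\PP(z\in F)$, we have
\[
Y_{n+1}-\omega Y_n=\frac{a_{n+1}}{a_n}\int\xi\dd\nu ,
\]
and $a_{n+1}/a_n$ is bounded. Condition on $\BB_n$, so that $\nu$ is a fixed measure of total mass $Y_n$.

Put $\rho=2^{2-n}$. The variable $\xi(z)$ is centred, satisfies $|\xi(z)|\le1$, and depends only on balls with centre in $B(z,\rho/2)$. Hence $\EE\,\xi(z_1)\cdots\xi(z_{2p})=0$ unless every index $j$ has a \emph{partner}, meaning an index $l\neq j$ with $d(z_j,z_l)<\rho$. By Fubini's theorem, $\EE(\int\xi\dd\nu)^{2p}$ is at most the $\nu^{\otimes2p}$-measure of the set of tuples in which every index has a partner.

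In such a tuple, call $j$ a \emph{leader} if $d(z_j,z_l)\ge2\rho$ for all $l<j$. The points of two leaders are at least $2\rho$ apart. So a partner of a leader is not a leader, and two leaders cannot share a partner. Thus at least $p$ indices are not leaders.

Fix a set $J$ of $p$ indices, and consider the tuples with no leader in $J$. Integrate in the order $z_{2p},\dots,z_1$. For $j\in J$, the point $z_j$ lies within $2\rho$ of an earlier point, which gives a factor of at most $2p\,a_nA(2\rho)^\kappa$. Each of the other $p$ indices gives a factor $Y_n$. Summing over the $\binom{2p}{p}$ choices of $J$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.key}]
By (H1) and \eqref{eq.mono}, for all $j$, $\e$ and $h$,
\begin{equation}\label{eq.move}
X_j^\e(t)\le X_j^{\e-h}(t')\qquad\text{whenever }A|t-t'|^{1/2}\le h .
\end{equation}
Choose $0<\delta<1$ with $\gamma+3\delta<\kappa$, so that $a_n2^{-\kappa n}\lesssim2^{-3\delta n}$. Put $\delta_n=2^{-\delta n}$. At step $n$ we write $h=\e_{n+1}$, so that $\e_n=4h$. Choose $\Gamma_n\subset\Gamma$ with $\#\Gamma_n\lesssim16^{kn}$ such that each $t\in\Gamma$ satisfies $A|t-t'|^{1/2}\le h$ for some $t'\in\Gamma_n$.

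Let $t'\in\Gamma_n$ and $\e=\pm2h$. Lemma \ref{l.moment} and Markov's inequality give
\[
\PP\Big(|X_{n+1}^\e(t')-\omega X_n^\e(t')|>\tfrac12\delta_n\big(1+X_n^\e(t')\big)\Big)\lesssim_p\delta_n^{-2p}\,2^{-3\delta np}=2^{-\delta np}.
\]
By Lemma \ref{l.cost}, $|\omega-1|\lesssim2^{-n}$, so $|\omega-1|\le\delta_n/2$ for large $n$. Take $p>4k/\delta$ and apply the Borel--Cantelli lemma. Almost surely, there is $N_0\ge1$ such that
\begin{equation}\label{eq.net}
1-\delta_n\le\frac{1+X_{n+1}^{\e}(t')}{1+X_n^{\e}(t')}\le1+\delta_n\qquad(n\ge N_0,\ t'\in\Gamma_n,\ \e=\pm2h).
\end{equation}

Now let $t\in\Gamma$ be arbitrary, and put
\[
U_n(t)=1+X_n^{-\e_n}(t),\qquad V_n(t)=1+X_n^{\e_n}(t).
\]
Then $V_n(t)\le1+X_n^0(t)\le U_n(t)$. For $n\ge N_0$, choose $t'\in\Gamma_n$ with $A|t-t'|^{1/2}\le h$. Using \eqref{eq.move}, then \eqref{eq.net}, and then \eqref{eq.move} again, we get
\begin{align*}
U_{n+1}(t)&\le1+X_{n+1}^{-2h}(t')\le(1+\delta_n)\big(1+X_n^{-2h}(t')\big)\le(1+\delta_n)\,U_n(t),\\
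V_{n+1}(t)&\ge1+X_{n+1}^{2h}(t')\ge(1-\delta_n)\big(1+X_n^{2h}(t')\big)\ge(1-\delta_n)\,V_n(t).
\end{align*}

Since $\sum\delta_n<\infty$, and $U_n\le1+a_{N_0}\lambda(\Theta)$ for $n\le N_0$, the first line proves (1).

For (2), choose $N\ge N_0$ with $(1+b)\prod_{l\ge N}(1-\delta_l)\ge1+b/2$. Suppose that $n\ge N$ and $X_n^{2\e_n}(t_0)\ge b$. If $A|t-t_0|^{1/2}\le\e_n$, then $V_n(t)\ge1+b$ by \eqref{eq.move}. The second line now gives $V_j(t)\ge1+b/2$ for all $j\ge n$.
\end{proof}

The moment bound also yields the known fact that $\mu$ is not degenerate (compare \cite{OSW}).

\begin{cor}\label{c.mean}
We have $\EE\mu=\HH$. In particular, $\PP(\mu\ne0)>0$.
\end{cor}

\begin{proof}
Let $\varphi\ge0$ be continuous and compactly supported. Apply Lemma \ref{l.moment} with $\eta=\varphi\HH$, $\kappa=4$, $\e=0$ and $p=1$. As $\sum a_n2^{-4n}<\infty$, the martingale $\int\varphi\mu_n\dd\HH$ is bounded in $L^2$. So its limit has mean $\int\varphi\dd\HH$.
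\end{proof}

\section{Radial projections of cut-outs in $\SB$}\label{s.sphere}

\subsection{The visual metric and chains}
Let $\SB=\{y\in\C^2:|y|=1\}$, and write $y\cdot z=y_1\bar z_1+y_2\bar z_2$. The \emph{visual metric} is
\[
d(y,z)=\sqrt{|1-y\cdot z|/2}\,.
\]
Unitary maps preserve $d$ and the surface measure, and a suitable multiple $\HH$ of the surface measure satisfies \eqref{eq.unif}; see \cite[Section 5.1]{Rudin}. Since $1-y\cdot z=y\cdot(y-z)$, we have
\begin{equation}\label{eq.eucl}
d(y,z)\le|y-z|^{1/2}.
\end{equation}

A \emph{chain} is the intersection of $\SB$ with a complex affine line that meets it in more than one point. The chains through $e=(1,0)$ lie on the lines $y_2=u(1-y_1)$, $u\in\C$. For $x\in\SB$, the unitary matrix
\[
g_x=\begin{pmatrix}x_1&-\bar x_2\\x_2&\bar x_1\end{pmatrix}
\]
sends $e$ to $x$, and $\|g_x-g_{x'}\|=|x-x'|$. The \emph{radial projection} $\pi_x\colon\SB\setminus\{x\}\to\C$ is given by
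\[
\pi_e(y)=\frac{y_2}{1-y_1},\qquad\pi_x=\pi_e\circ g_x^{-1}.
\]
The point $x$ is discarded when a set or a measure is projected.

In \cite{DS}, the point $y$ is written $[1:y_1:y_2]$, and the chain labelled by $u$ is recorded by its pole $[\bar u:g_x(\bar u,1)]$, which lies on a punctured projective line. The two versions of $\pi_x$ thus differ by a diffeomorphism of the target, and this has no effect on the statement below.

\subsection{Statement of the main result}
Let $E$ and $\mu$ be the cut-out set and measure in $\ZZ=\SB$, with $0<\gamma<4$ and $\beta=4-\gamma$. The following is \cite[Theorem 5.12]{DS}, together with the value of $\dimh E$.

\begin{theorem}\label{th.main}
The event $\mu\ne0$ has positive probability. Almost surely on this event, $\dimh E=\beta$ and, for every $x\in\SB$,
\[
\dimh\pi_x(E)=\dim\pi_x\mu=\min\{2,\beta\};
\]
moreover, if $\beta>2$, then $\pi_x\mu$ is absolutely continuous and $\pi_x(E)$ has non-empty interior.
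\end{theorem}

\subsection{Heisenberg coordinates}
All the geometry we need comes from the classical Cayley transform (see \cite[Chapter 4]{Goldman}),
\[
\Phi(u,s)=\frac{(w-1,\,2u)}{w+1},\qquad w=|u|^2+2is .
\]
It is a diffeomorphism of $\C\times\R$ onto $\SB\setminus\{e\}$, whose inverse is given by $u=y_2/(1-y_1)$ and $w=(1+y_1)/(1-y_1)$. Put $\Phi_x=g_x\circ\Phi$, so that
\[
\pi_x(\Phi_x(u,s))=u .
\]

\begin{lemma}\label{l.chart}
Let $K\subset\C\times\R$ be bounded. With constants depending only on $K$, for all $x,x'\in\SB$, all $q=(u,s)$ and $q'=(u',s')$ in $K$, and all Borel sets $F\subset K$,
\begin{enumerate}
\item[(a)] $d(\Phi_x(q),\Phi_{x'}(q'))\lesssim(|x-x'|+|q-q'|)^{1/2}$;
\item[(b)] $d(\Phi_x(q),\Phi_x(q'))\gtrsim|u-u'|+|s-s'-\operatorname{Im}(u\bar u')|^{1/2}$;
\item[(c)] $\HH(\Phi_x(F))\asymp\LL(F)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{eq.eucl} and the smoothness of $\Phi$. In (b) and (c) we may take $x=e$, because $g_x$ preserves $d$ and $\HH$. Then (c) holds since $\Phi$ is a diffeomorphism, and (b) is read off from the identity
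\[
\frac{1-\Phi(q)\cdot\Phi(q')}{2}=\frac{w+\bar w'-2u\bar u'}{(w+1)(\bar w'+1)}=\frac{|u-u'|^2+2i\big(s-s'-\operatorname{Im}(u\bar u')\big)}{(w+1)(\bar w'+1)} .\qedhere
\]
\end{proof}

\subsection{Proof of the main result}

\begin{prop}\label{p.proj}
Almost surely, the following statements hold for every $x\in\SB$.
\begin{enumerate}
\item $\pi_x\mu\ll\mathrm{H}^\tau$ for every rational $\tau\in(0,2]$ with $\tau<\beta$.
\item If $\beta>2$, and $O\subset\SB\setminus\{x\}$ is open with $\mu(O)>0$, then $\pi_x(E\cap O)$ has non-empty interior.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\tau$ be as in (1). Define a measure on $D(0,1)$ by
\[
\sigma=\delta_0\quad\text{if }\tau=2,\qquad\sigma=|v|^{-\tau}\dd v\quad\text{if }\tau<2,
\]
where $\delta_0$ is the unit mass at $0$. In both cases,
\begin{equation}\label{eq.sigma}
\sigma(D(v,r))\le\sigma(D(0,r))\asymp r^{2-\tau}\qquad(v\in\C,\ 0<r\le1).
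\end{equation}
Given an open disc $D$ and a compact interval $I$, consider the family
\[
\Gamma=\SB\times D,\qquad\lambda=\sigma\otimes\LL|_I,\qquad c_{x,u}(v,s)=\Phi_x(u+v,s).
\]
Lemma \ref{l.chart}(a) gives (H1). By Lemma \ref{l.chart}(b), the condition $c_{x,u}(v,s)\in B(y,r)$ confines $v$ to a disc of radius $\lesssim r$. For each $v$, it then confines $s$ to an interval of length $\lesssim r^2$. So (H2) holds with $\kappa=4-\tau>\gamma$.

We may therefore assume that the conclusions of Proposition \ref{p.basic} hold, and that those of Theorem \ref{th.key} hold for the countably many families in which $\tau$, the centre and radius of $D$, and the endpoints of $I$ are rational. The rest of the proof is deterministic. Fix any $x\in\SB$.

(1) Let $R\in\N$, $D=D(0,R+2)$ and $I=[-R,R]$. Put
\[
h_n(u)=\int_I\mu_n(\Phi_x(u,s))\dd s .
\]
By Theorem \ref{th.key}(1), $X_n^0(x,u)=\int h_n(u+v)\dd\sigma(v)\le M$ for all $n$ and all $u\in D$. Let $|u|<R$ and $0<r\le1$. As $D(u,r)\subset D(u+v,2r)$ for $|v|<r$, Fubini's theorem gives
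\[
\sigma(D(0,r))\int_{D(u,r)}h_n\dd\LL\le\int_{D(u,2r)}X_n^0(x,u')\dd u'\lesssim Mr^2 .
\]
By \eqref{eq.sigma}, Lemma \ref{l.chart}(c) and \eqref{eq.open}, it follows that
\[
\mu\big(\Phi_x(D(u,r)\times(-R,R))\big)\lesssim Mr^\tau .
\]
Hence, if $\mathrm{H}^\tau(F)=0$, then $\mu$ vanishes on $\Phi_x\big((F\cap D(0,R))\times(-R,R)\big)$. Letting $R\to\infty$ gives $\pi_x\mu(F)=0$.

(2) Since $\beta>2$, we may take $\tau=2$. Choose rational $D$ and $I$ such that $K=\Phi_x(D\times I)$ is contained in $O$ and its interior has positive $\mu$-measure. By Lemma \ref{l.chart}(c), Proposition \ref{p.basic}(2) and \eqref{eq.open},
\[
\liminf_{n\to\infty}\int_DX_n^{2\e_n}(x,u)\dd u\gtrsim\liminf_{n\to\infty}\int_K\mu_n^{2\e_n}\dd\HH=\liminf_{n\to\infty}\int_K\mu_n\dd\HH>0 .
\]
So there is $b>0$ such that, for every large $n$, some $u_n\in D$ satisfies $X_n^{2\e_n}(x,u_n)\ge b$. Fix one such $n$ that is large enough for Theorem \ref{th.key}(2). For all $u$ in a disc around $u_n$, we get $X_j^0(x,u)>0$ for every $j\ge n$. For these $u$, the compact arc $\Phi_x(\{u\}\times I)$ meets each of the decreasing closed sets $E_j$, and so it meets $E$. Thus $u\in\pi_x(E\cap O)$.
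\end{proof}

\begin{proof}[Proof of Theorem \ref{th.main}]
The first assertion is part of Corollary \ref{c.mean}.

To find $\dimh E$, let $0<\tau<\beta$ be rational and take $\Gamma=\SB$, $\lambda=d(e,\cdot)^{-\tau}\HH$ and $c_x=g_x$. Then (H1) follows from \eqref{eq.eucl}. Also (H2) holds with $\kappa=4-\tau$, since
\[
\lambda(B(y,r))\le\lambda(B(e,r))+r^{-\tau}f(r)\lesssim r^{4-\tau}.
\]
As $\eta_x=d(x,\cdot)^{-\tau}\HH$, Theorem \ref{th.key}(1) and \eqref{eq.open} give $\mu(B(x,r))\le Mr^\tau$ for all $x$ and $r$. So $\mu$ has no atoms. If $\mu\neq0$, the mass distribution principle and Proposition \ref{p.basic}(1) give $\dimh E=\beta$.

Suppose that $\mu\ne0$, and let $x\in\SB$. The measure $\pi_x\mu$ is non-zero and is carried by $\pi_x(E)$. The map $\pi_x$ is locally Lipschitz, by Lemma \ref{l.chart}(b). So Proposition \ref{p.proj}(1) yields
\[
\min\{2,\beta\}\le\dim\pi_x\mu\le\dimh\pi_x(E)\le\min\{2,\dimh E\}=\min\{2,\beta\}.
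\]
If $\beta>2$, then Proposition \ref{p.proj}(1) with $\tau=2$ gives absolute continuity, and Proposition \ref{p.proj}(2) with $O=\SB\setminus\{x\}$ gives an interior point.
\end{proof}

\begin{remark}
We have not shown that the mass of $\mu_n$ along a chain depends continuously on the chain, and there is an obstruction to this. For $0<c<1$, the chain $L_c=\{y\in\SB:y_1=c\}$ lies on the boundary of the ball $B(e,\sqrt{(1-c)/2})$. The chain $L_{c'}$ is inside this ball if $c'>c$, and outside its closure if $c'<c$. The H\"older estimate of \cite[Lemma 5.17]{DS} must therefore be restricted to small balls, as is the annulus estimate \cite[Lemma 5.19]{DS} behind it. In that approach, the finitely many large balls call for an extra argument. The proof above treats all the balls alike.
\end{remark}

\section{Cut-outs in the Heisenberg group}\label{s.heis}

Let $\Heis=\C\times\R$, with the group law $(u,s)(u',s')=(u+u',s+s'+\operatorname{Im}(\bar uu'))$ and the metric $d(p,q)=\|q^{-1}p\|$, where $\|(u,s)\|=(|u|^4+4s^2)^{1/4}$. A multiple $\HH$ of Lebesgue measure satisfies \eqref{eq.unif} with $f(r)=r^4$. Let $\pi(u,s)=u$, and let $\Omega$ be the closed unit ball.

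The set and the measure studied in \cite[Section 4]{DS} are $E\cap\Omega$ and $\mu|_\Omega$. Note that, by Corollary \ref{c.mean}, $\mu(\partial\Omega)=0$ almost surely and $\mu(\Omega)>0$ with positive probability.

\begin{theorem}\label{th.heis}
Almost surely on $\mu(\Omega)>0$, the following statements hold.
\begin{enumerate}
\item $\dimh\pi(E\cap\Omega)=\dim\pi(\mu|_\Omega)=\min\{2,\beta\}$. If $\beta>2$, then $\pi(\mu|_\Omega)$ is absolutely continuous and $\pi(E\cap\Omega)$ has non-empty interior.
\item The Hausdorff dimension of $E\cap\Omega$ is $\beta$ for the metric $d$, and $\min\{\beta,1+\beta/2\}$ for the Euclidean metric.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The proof of Proposition \ref{p.proj} used only that the maps $\Phi_x$ are homeomorphisms onto open sets and satisfy Lemma \ref{l.chart}. The identity map of $\Heis$ has these properties, with no parameter $x$. So the proposition holds for $\pi$, and we apply it with $O$ the interior of $\Omega$. The upper bound follows from Proposition \ref{p.basic}(1), since $\pi$ is Lipschitz.

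(2) Choose rationals $0\le\alpha_1<2$ and $0\le\alpha_2<1$ with $\alpha_1+2\alpha_2<\beta$. Take $\Gamma=\Omega$, $c_p(q)=pq$, and
\[
\lambda=|u|^{-\alpha_1}|s|^{-\alpha_2}\dd u\dd s\quad\text{on }\{|u|\le1,\ |s|\le2\}.
\]
Then (H1) holds, because $d(q,q')\lesssim|q-q'|^{1/2}$ on bounded sets. A ball of radius $r$ lies over a disc of radius $r$, and meets each vertical line in an interval of length at most $r^2$. As left translations are isometries, (H2) holds with $\kappa=4-\alpha_1-2\alpha_2>\gamma$.

Let $p\in\Omega$, $q=(u,s)$ and $r\le1$. If $d(pq,p)<r$, then $|u|<r$ and $|s|<r^2$. If $|pq-p|<r$, then $|u|<r$ and $|s|<2r$. Left translations preserve $\HH$, so Theorem \ref{th.key}(1) and \eqref{eq.open} give
\[
\mu(B(p,r))\le Mr^{\alpha_1+2\alpha_2},\qquad\mu(\{y:|y-p|<r\})\le Mr^{\alpha_1+\alpha_2}.
\]
The suprema of these two exponents are $\beta$ and $\min\{\beta,1+\beta/2\}$, and the mass distribution principle gives the lower bounds. The upper bounds follow from Proposition \ref{p.basic}(1) and from \cite[Theorem 1.1]{BRS}, by which a subset of $(\Heis,d)$ of dimension $\beta$ has Euclidean dimension at most $\min\{\beta,1+\beta/2\}$.
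\end{proof}

\end{document}
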